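\documentclass[12pt]{amsart}

\usepackage{amssymb,a4}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Result}[Thm]{Result}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{qn}[Thm]{Question}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Coherency and purity by elimination of variables]{Coherency for monoids and purity by elimination of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the characterisation of right coherent monoids by purity properties of their acts. Yang and Gould showed that a monoid $S$ is right coherent if and only if every mfp-pure $S$-act is almost pure, if and only if every mfp-pure $S$-act is absolutely pure. In particular, almost purity and absolute purity agree over a right coherent monoid.

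We deduce all of this from one observation. In an axiomatisable class of almost pure acts, compactness eliminates one variable from a finite system of equations and leaves another finite system, so the step can be repeated. The same argument confirms the conjecture of Yang and Gould that $S$ is right coherent precisely when every fp-pure $S$-act is absolutely pure.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

The subject of this article is the link between coherency of a monoid and the solubility of equations over its acts. Throughout, $S$ is a monoid. An \emph{$S$-act} is a set $A$, possibly empty, on which $S$ acts on the right, so that $a1=a$ and $(as)t=a(st)$ for $a\in A$ and $s,t\in S$. One calls $S$ \emph{right coherent} when, in each finitely presented $S$-act, all finitely generated subacts are again finitely presented. The notion is modelled on coherency for rings, and its basic theory is developed in \cite{gould:1992}.

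An \emph{equation over} an $S$-act $A$ is an expression $xs=x't$ or $xs=a$, where $x,x'$ are variables (possibly equal), $s,t\in S$ and $a\in A$. A set of such equations is \emph{consistent} if it can be solved in some $S$-act having $A$ as a subact. The act $A$ is \emph{absolutely pure} if all finite consistent sets of equations over $A$ can be solved in $A$ itself, and \emph{almost pure} if this holds for those in a single variable.

Two further notions of purity are phrased in terms of morphisms. Given a subact $B$ of $C$, we say that $A$ is \emph{injective with respect to $B\subseteq C$} if each $S$-morphism $B\to A$ extends to $C$. Then $A$ is \emph{injective} if this holds for all $B\subseteq C$. It is \emph{fp-pure} if this holds whenever $B$ and $C$ are finitely presented, and \emph{mfp-pure} if this holds whenever $B$ and $C$ are finitely presented and $C$ is monogenic. As in \cite{yg:2023}, the absolutely pure, almost pure and mfp-pure $S$-acts form classes
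\[
\A_S(\aleph_0)\subseteq \A_S(1)\subseteq \A^{fp}_S(1).
\]

\begin{qn}\label{qn:main}\cite[Question 1.1]{yg:2023}
What does the equality of two of these classes say about $S$?
\end{qn}

The two main results of Yang and Gould, \cite[Theorems 4.1 and 6.1]{yg:2023}, address this question. We give a new proof of both.

\begin{Result}\label{res:main} (cf.\ Theorem~\ref{thm:main} and Corollary~\ref{cor:coherent}).
Each of the equalities $\A^{fp}_S(1)=\A_S(1)$ and $\A^{fp}_S(1)=\A_S(\aleph_0)$ is equivalent to right coherency of $S$. In particular, if $S$ is right coherent, then $\A_S(1)=\A_S(\aleph_0)$.
\end{Result}

Our argument also settles \cite[Conjecture 6.10]{yg:2023}.

\begin{Result}\label{res:fp} (cf.\ Theorem~\ref{thm:main}).
The fp-pure and the absolutely pure $S$-acts coincide if and only if $S$ is right coherent.
\end{Result}

The proof in \cite{yg:2023} has two separate halves. That coherency gives $\A_S(1)=\A_S(\aleph_0)$ is shown by induction on the number of variables, with a case analysis involving generators of annihilators and of intersections of subacts. That $\A^{fp}_S(1)=\A_S(1)$ gives coherency is shown by building a tower of canonical extensions and extracting a finite presentation from it, by a descent argument on `widget sequences'. Both halves call on the criteria for coherency in \cite{gould:1992}. We keep the idea of removing one variable at a time, but need none of the other ingredients: Proposition~\ref{prop:elim} replaces both halves. Apart from elementary facts on presentations, the only result we quote is the compactness theorem, and Remark~\ref{rem:direct} shows how to do without it.

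Our method belongs to a well established circle of ideas. Coherency was tied to axiomatisability by Eklof and Sabbagh \cite{es:1971} for modules, by Wheeler \cite{wheeler:1976} in a general setting, and by Gould \cite{gould:mc} for acts. For rings, Stenstr\"om \cite{stenstrom:1970} characterised coherency by closure of the absolutely pure modules under direct limits, and elimination of quantifiers in such modules is treated in \cite{prest:2009}. Module analogues of Result~\ref{res:main} appear in \cite{megibben:1970,lu:2012}. The reformulation of coherency in terms of the consequences of a finite system in a subset of its variables holds in varieties generally; see Kowalski and Metcalfe \cite[Theorem 2.3]{km:2019}. What we add is the observation that mfp-purity is \emph{always} a first order property. The hypothesis $\A^{fp}_S(1)=\A_S(1)$ therefore makes compactness available, and a single elimination argument then yields both coherency and absolute purity.

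The article is arranged as follows. Section~\ref{sec:pre} fixes notation. Section~\ref{sec:equations} translates between equations and morphisms. The elimination argument occupies Section~\ref{sec:elim}, and in Section~\ref{sec:char} we read off Results~\ref{res:main} and~\ref{res:fp}. General references are \cite{kkm:2000} for acts and \cite{hodges:1993} for first order logic.

\section{Preliminaries}\label{sec:pre}

Here we collect the standard material that we need. Maps are written on the right.

\subsection{Presentations and injective acts}
A \emph{system} in a set $Z$ of variables is a set $\Sigma$ of equations $zs=z't$, where $z,z'\in Z$ and $s,t\in S$; thus a system involves no constants. We write $\langle Z\mid\Sigma\rangle$ for the quotient of the free $S$-act on $Z$ by the congruence generated by the corresponding pairs $(zs,z't)$, and $[z]$ for the class of $z$. The solutions $Z\to A$ of $\Sigma$ in an $S$-act $A$ correspond bijectively to the $S$-morphisms $\langle Z\mid\Sigma\rangle\to A$.

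An $S$-act is \emph{finitely presented} if it is isomorphic to some $\langle Z\mid\Sigma\rangle$ with $Z$ and $\Sigma$ finite. By the usual change of generators, it then has a finite presentation on any given finite family of generators. As in \cite{yg:2023}, the empty act counts as finitely presented. An mfp-pure act is non-empty, being injective with respect to $\emptyset\subseteq S$, and an almost pure act is non-empty, as it contains a solution of $x=x$.

The following lemma is due to Berthiaume \cite{berthiaume:1967}; we include the proof.

\begin{Lem}\label{lem:embed}
Every $S$-act $A$ embeds in an injective $S$-act.
\end{Lem}

\begin{proof}
Take a new symbol $o$ and let $E$ be the set of all families $(e_t)_{t\in S}$ with entries in $A\cup\{o\}$, with action $(e_t)_{t\in S}\,s=(e_{st})_{t\in S}$. The map $a\mapsto (at)_{t\in S}$ embeds $A$ in $E$. Let $B$ be a subact of $C$ and let $\theta:B\to E$ be an $S$-morphism. Put $c^*=(c\theta)_1$ if $c\in B$, and $c^*=o$ if $c\in C\setminus B$. Then $c\mapsto((ct)^*)_{t\in S}$ is an $S$-morphism $C\to E$. It extends $\theta$, since $(bt)^*=((b\theta)t)_1=(b\theta)_t$ for $b\in B$.
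\end{proof}

\subsection{Axiomatisable classes}
The first order language of $S$-acts has one unary function symbol for each element of $S$. A class of non-empty $S$-acts is \emph{axiomatisable} if it is the class of all models of some set of sentences of this language. The \emph{compactness theorem} (see \cite{hodges:1993}) states that, in any first order language, a sentence true in all models of a set $T$ of sentences is true in all models of some finite subset of $T$.

\section{Equations over $S$-acts}\label{sec:equations}

This section sets up the passage between systems and inclusions of acts, and uses it to show that mfp-purity and fp-purity are first order properties. From now on $X$ and $Y$ are disjoint finite sets of variables. We think of $X$ as unknowns and of $Y$ as parameters.

\begin{Def}\label{def:SigmaY}
Let $\Sigma$ be a finite system in $X\cup Y$. Put
\[
C(\Sigma)=\langle X\cup Y\mid \Sigma\rangle\quad\mbox{and}\quad B(\Sigma)=\bigcup_{y\in Y}[y]S\subseteq C(\Sigma).
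\]
Let $\Sigma_Y$ be the system of \emph{all} equations $ys=y't$, with $y,y'\in Y$, such that $[y]s=[y']t$ in $C(\Sigma)$.
\end{Def}

The system $\Sigma_Y$ may be infinite. By its definition, $B(\Sigma)\cong\langle Y\mid\Sigma_Y\rangle$ on the generators $[y]$.

\begin{Lem}\label{lem:dictionary}
Let $\Sigma$ be a finite system in $X\cup Y$ and let $A$ be an $S$-act.
\begin{enumerate}
\item $A$ is injective with respect to $B(\Sigma)\subseteq C(\Sigma)$ if and only if every solution of $\Sigma_Y$ in $A$ extends to a solution of $\Sigma$ in $A$.
\item A tuple $\mathbf a\in A^Y$ is a solution of $\Sigma_Y$ if and only if it extends to a solution of $\Sigma$ in some $S$-act containing $A$.
\end{enumerate}
\end{Lem}

\begin{proof}
Solutions of $\Sigma$ and of $\Sigma_Y$ in any act are the same as $S$-morphisms into that act from $C(\Sigma)$ and from $B(\Sigma)$, respectively, and restricting a solution to $Y$ amounts to restricting the morphism to $B(\Sigma)$. This gives (1), and the `if' part of (2). For the `only if' part, apply (1) to an injective act containing $A$, which exists by Lemma~\ref{lem:embed}.
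\end{proof}

Call $\Sigma$ \emph{standard} if $Y=\{y_1,\dots,y_m\}$, where $m=|Y|\geq 0$, and
\[
\Sigma=\Sigma_0\cup\{x_is_i=y_i:1\leq i\leq m\}
\]
for some finite system $\Sigma_0$ in $X$ and some $x_i\in X$, $s_i\in S$. In this case $C(\Sigma)\cong\langle X\mid\Sigma_0\rangle$, and $B(\Sigma)$ is the subact generated by the $[x_i]s_i$. So, up to isomorphism, the inclusions $B(\Sigma)\subseteq C(\Sigma)$ with $\Sigma$ standard are exactly the inclusions of finitely generated subacts in finitely presented acts. Those with $|X|=1$ are exactly the ones in which the larger act is monogenic. This recovers the following fact from \cite{gould:1985,gould:1987}.

\begin{Cor}\label{cor:transfer}
An $S$-act $A$ is absolutely pure (almost pure) if and only if it is injective with respect to every $B\subseteq C$ in which $B$ is finitely generated and $C$ is finitely presented (and monogenic).
\end{Cor}

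\begin{proof}
The finite sets of equations over $A$ in the variables $X$ are the sets $\Sigma(X,\mathbf a)$ obtained from a standard $\Sigma$ by substituting some $\mathbf a\in A^Y$ for $Y$. By Lemma~\ref{lem:dictionary}(2), $\Sigma(X,\mathbf a)$ is consistent exactly when $\mathbf a$ is a solution of $\Sigma_Y$. By Lemma~\ref{lem:dictionary}(1), all the consistent sets $\Sigma(X,\mathbf a)$ can therefore be solved in $A$ exactly when $A$ is injective with respect to $B(\Sigma)\subseteq C(\Sigma)$. Now let $\Sigma$ range over all standard systems (with $|X|=1$).
\end{proof}

Standard systems play the part of the finite frames of \cite{yg:2023}, and the same proof shows that the definitions of mfp-purity and fp-purity by frames agree with ours.

\begin{Lem}\label{lem:axioms}
For any monoid $S$, the class of mfp-pure $S$-acts and the class of fp-pure $S$-acts are axiomatisable.
\end{Lem}

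\begin{proof}
Each class is defined by injectivity with respect to certain inclusions $B(\Sigma)\subseteq C(\Sigma)$ in which $B(\Sigma)$ is finitely presented. For such a $\Sigma$, choose a finite presentation $\langle Y\mid\Delta\rangle$ of $B(\Sigma)$ on the generators $[y]$. Then $\Delta$ and $\Sigma_Y$ have the same solutions in every act. By Lemma~\ref{lem:dictionary}(1), injectivity with respect to $B(\Sigma)\subseteq C(\Sigma)$ is expressed by the sentence
\begin{equation}\label{eq:axiom}
(\forall Y)\Big(\bigwedge\Delta\ \rightarrow\ (\exists X)\bigwedge\Sigma\Big),
\end{equation}
where an empty conjunction is read as true. These sentences, with the identities defining $S$-acts, are the required axioms.
\end{proof}

\section{Elimination of variables}\label{sec:elim}

We come to the central step. It says that, within an axiomatisable class of almost pure acts, finitely many of the equations of $\Sigma_Y$ suffice to guarantee that $\Sigma$ can be solved for $X$.

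\begin{Prop}\label{prop:elim}
Let $\K$ be an axiomatisable class of almost pure $S$-acts, and let $\Sigma$ be a finite system in $X\cup Y$. Then there is a finite $\Pi\subseteq\Sigma_Y$ such that, for every $A\in\K$, every solution of $\Pi$ in $A$ extends to a solution of $\Sigma$ in $A$.
\end{Prop}

\begin{proof}
We use induction on $|X|$, for all $Y$ and $\Sigma$ at once. If $X=\emptyset$, take $\Pi=\Sigma$.

Suppose that $X=\{x\}$. Let $A\in\K$ and let $\mathbf a=(a_y)_{y\in Y}$ be a solution of $\Sigma_Y$ in $A$. The equations of $\Sigma$ not involving $x$ belong to $\Sigma_Y$, so $\mathbf a$ satisfies them. Substituting $\mathbf a$ in the others gives a finite set of equations over $A$ in the one variable $x$, an equation $xs=yt$ becoming $xs=a_yt$. This set is consistent by Lemma~\ref{lem:dictionary}(2), so it has a solution in the almost pure act $A$. Hence $\mathbf a$ extends to a solution of $\Sigma$ in $A$.

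Let $T$ axiomatise $\K$, and regard the elements of $Y$ as new constant symbols. We have just shown that $(\exists x)\bigwedge\Sigma$ is true in all models of $T\cup\Sigma_Y$. By compactness, it is true in all models of $T\cup\Pi$ for some finite $\Pi\subseteq\Sigma_Y$, as required.

Now suppose that $|X|\geq 2$, choose $x\in X$ and put $X'=X\setminus\{x\}$. The case of one unknown $x$, with parameters $X'\cup Y$, gives a finite system $\Sigma'\subseteq\Sigma_{X'\cup Y}$. The inductive hypothesis, applied to $\Sigma'$ with unknowns $X'$ and parameters $Y$, gives a finite system $\Pi\subseteq(\Sigma')_Y$. In any $A\in\K$, a solution of $\Pi$ extends to a solution of $\Sigma'$, and this extends to a solution of $\Sigma$. Finally, the generators of $C(\Sigma)$ satisfy $\Sigma'$, and hence $(\Sigma')_Y$ by Lemma~\ref{lem:dictionary}(2). Thus $\Pi\subseteq\Sigma_Y$.
\end{proof}

\begin{Cor}\label{cor:elim}
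Let $\K$ be an axiomatisable class of almost pure $S$-acts.
\begin{enumerate}
\item Every member of $\K$ is absolutely pure.
\item If $\K$ contains all injective $S$-acts, then $S$ is right coherent.
\end{enumerate}
\end{Cor}

\begin{proof}
Write an arbitrary inclusion of a finitely generated subact in a finitely presented act as $B(\Sigma)\subseteq C(\Sigma)$, and take $\Pi\subseteq\Sigma_Y$ as in Proposition~\ref{prop:elim}.

(1) A solution of $\Sigma_Y$ in $A\in\K$ is a solution of $\Pi$, so it extends to a solution of $\Sigma$ in $A$. By Lemma~\ref{lem:dictionary}(1) and Corollary~\ref{cor:transfer}, $A$ is absolutely pure.

(2) Embed $P=\langle Y\mid\Pi\rangle$ in an injective act $E$. The generators of $P$ form a solution of $\Pi$ in $E\in\K$, which therefore extends to a solution of $\Sigma$. By Lemma~\ref{lem:dictionary}(2), the generators of $P$ satisfy $\Sigma_Y$. As $\Pi\subseteq\Sigma_Y$, the two systems generate the same congruence on the free act on $Y$. So $B(\Sigma)\cong\langle Y\mid\Sigma_Y\rangle=P$ is finitely presented.
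\end{proof}

\begin{Rem}\label{rem:direct}
For the two classes in Lemma~\ref{lem:axioms}, the appeal to compactness can be replaced by the familiar reduced product construction. Let $I$ be the set of finite subsets of $\Sigma_Y$, directed by inclusion. If no $\Pi\in I$ works, choose for each $i\in I$ an act $A_i\in\K$ and a solution $\mathbf a_i$ of $i$ in $A_i$ that does not extend to a solution of $\Sigma$ in $A_i$. Form $A$ from $\prod_{i\in I}A_i$ by identifying families that agree for all sufficiently large $i$. A tuple in $A$ satisfies a finite system if and only if its representatives do so for all sufficiently large $i$. Hence $A$ inherits the sentences \eqref{eq:axiom} from the non-empty acts $A_i$, so $A\in\K$. The tuple represented by $(\mathbf a_i)_{i\in I}$ satisfies $\Sigma_Y$. When $X=\{x\}$ it therefore extends to a solution of $\Sigma$ in $A$, as shown in the proof of Proposition~\ref{prop:elim}. Then so does $\mathbf a_i$ in $A_i$ for large $i$, a contradiction.
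\end{Rem}

\section{The characterisation of coherency}\label{sec:char}

It remains to apply Corollary~\ref{cor:elim} to the classes of Lemma~\ref{lem:axioms}. The equivalence of (1), (2) and (3) below is \cite[Theorem 6.1]{yg:2023}, and that of (1) and (4) is \cite[Conjecture 6.10]{yg:2023}.

\begin{Thm}\label{thm:main}
For a monoid $S$, the following conditions are equivalent:
\begin{enumerate}
\item $S$ is right coherent;
\item all mfp-pure $S$-acts are almost pure;
\item all mfp-pure $S$-acts are absolutely pure;
\item all fp-pure $S$-acts are absolutely pure;
\item all fp-pure $S$-acts are almost pure.
\end{enumerate}
\end{Thm}

\begin{proof}
If (1) holds, then finitely generated subacts of monogenic finitely presented acts are finitely presented, and (2) follows from Corollary~\ref{cor:transfer}.

If (2) holds, then by Lemma~\ref{lem:axioms} the mfp-pure acts form an axiomatisable class of almost pure acts. Corollary~\ref{cor:elim}(1) gives (3).

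Since fp-pure acts are mfp-pure, (3) implies (4). Since absolutely pure acts are almost pure, (4) implies (5).

If (5) holds, then by Lemma~\ref{lem:axioms} the fp-pure acts form an axiomatisable class of almost pure acts. This class contains all injective acts, so Corollary~\ref{cor:elim}(2) gives (1).
\end{proof}

By Corollary~\ref{cor:transfer}, almost pure acts are always mfp-pure and absolutely pure acts are always fp-pure. Conditions (2), (3) and (4) are therefore the equalities of classes in Results~\ref{res:main} and~\ref{res:fp}. We also obtain \cite[Theorem 4.1]{yg:2023}.

\begin{Cor}\label{cor:coherent}
Over a right coherent monoid, the almost pure and the absolutely pure acts coincide.
\end{Cor}

\begin{proof}
An almost pure act is mfp-pure, and so is absolutely pure by Theorem~\ref{thm:main}. The converse is immediate from the definitions.
\end{proof}

The step from (1) to (2) in Theorem~\ref{thm:main} used coherency only for monogenic acts. Hence the following criterion, which is an ingredient of the proof in \cite{yg:2023}, is a consequence of ours.

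\begin{Cor}\label{cor:monogenic}\cite{gould:1992}
If all finitely generated subacts of monogenic finitely presented $S$-acts are finitely presented, then $S$ is right coherent.
\end{Cor}

The converse of Corollary~\ref{cor:coherent} fails \cite[Section 7]{yg:2023}, and we do not decide whether $\A_S(1)=\A_S(\aleph_0)$ holds for every monoid. Corollary~\ref{cor:elim}(1) does restrict a possible counterexample. Applied to the models of the complete theory of an act $A$, it shows that if $A$ is almost pure but not absolutely pure, then some act elementarily equivalent to $A$ fails to be almost pure.

\begin{thebibliography}{99}

\bibitem{berthiaume:1967} P. Berthiaume, The injective envelope of $S$-sets, \emph{Canad. Math. Bull.} \textbf{10} (1967), 261--273.

\bibitem{es:1971} P. Eklof and G. Sabbagh, Model-completions and modules, \emph{Ann. Math. Logic} \textbf{2} (1971), 251--295.

\bibitem{gould:1985} V. Gould, The characterisation of monoids by properties of their $S$-systems, \emph{Semigroup Forum} \textbf{32} (1985), 251--265.

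\bibitem{gould:1987} V. Gould, Completely right pure monoids, \emph{Proc. Roy. Irish Acad. Sect. A} \textbf{87} (1987), 73--82.

\bibitem{gould:mc} V. Gould, Model companions of $S$-systems, \emph{Quart. J. Math. Oxford} \textbf{38} (1987), 189--211.

\bibitem{gould:1992} V. Gould, Coherent monoids, \emph{J. Austral. Math. Soc. Ser. A} \textbf{53} (1992), 166--182.

\bibitem{hodges:1993} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{kkm:2000} M. Kilp, U. Knauer and A. V. Mikhalev, \emph{Monoids, Acts and Categories}, de Gruyter, 2000.

\bibitem{km:2019} T. Kowalski and G. Metcalfe, Uniform interpolation and coherence, \emph{Ann. Pure Appl. Logic} \textbf{170} (2019), 825--841; arXiv:1803.09116.

\bibitem{lu:2012} B. Lu and Z. Liu, IFP-flat modules and IFP-injective modules, \emph{Comm. Algebra} \textbf{40} (2012), 361--374.

\bibitem{megibben:1970} C. Megibben, Absolutely pure modules, \emph{Proc. Amer. Math. Soc.} \textbf{26} (1970), 561--566.

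\bibitem{prest:2009} M. Prest, \emph{Purity, Spectra and Localisation}, Cambridge University Press, 2009.

\bibitem{stenstrom:1970} B. Stenstr\"om, Coherent rings and FP-injective modules, \emph{J. London Math. Soc.} (2) \textbf{2} (1970), 323--329.

\bibitem{wheeler:1976} W. H. Wheeler, Model-companions and definability in existentially complete structures, \emph{Israel J. Math.} \textbf{25} (1976), 305--330.

\bibitem{yg:2023} Yang Dandan and V. Gould, Coherency for monoids and purity for their acts, \emph{Adv. Math.} \textbf{429} (2023), 109182; arXiv:2209.01915. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
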